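\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Total Chern scalar curvature and rational curves]{Almost K\"ahler manifolds with positive total Chern scalar curvature and no rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct an aspherical projective manifold of complex dimension $n$ whose K\"ahler-Einstein form, of negative scalar curvature, can be deformed through symplectic forms until the total Chern scalar curvature is positive. This answers a question of Boucksom, Demailly, P\u aun and Peternell in the negative in all real dimensions from six on, which is the optimal range. We also show that every closed symplectic manifold of dimension $2n\geq 6$ has a blow-up on which all the numbers $c_1^k\cdot[\omega]^{n-k}$ become positive after a deformation.
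\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a closed almost K\"ahler manifold of dimension $2n$ and let $\rho$ be the Ricci form of its Chern connection. Since $\rho$ represents $2\pi c_1$, a solution of the Chern-Einstein equation $\rho=\lambda\omega$ with $\lambda>0$ can only exist if
\begin{equation}\label{pos}
c_1^k\cdot[\omega]^{n-k}>0,\qquad k=1,\ldots,n.
\end{equation}
The first of these numbers is the total Chern scalar curvature. Indeed the function $s$ defined by $s\,\omega^n=n\,\rho\wedge\omega^{n-1}$ satisfies $\int_M s\,\omega^n=2\pi n\,c_1\cdot[\omega]^{n-1}$ (see \cite{Bl}, \cite{AD}).

Homogeneous solutions on adjoint orbits $G/L$ of non-compact semisimple groups are studied in \cite{AP}, \cite{DV} and \cite{DVG}. Those with $\lambda>0$, which include the twistor spaces of \cite{FP1}, have compact quotients that are far from being K\"ahler. Still, they are fibered by flag manifolds and therefore covered by rational curves, as Fano manifolds are. In two basic situations this property follows from the trace of the equation alone. A projective manifold with a K\"ahler form such that $c_1\cdot[\omega]^{n-1}>0$ is uniruled \cite{BDPP}. A symplectic four-manifold with $c_1\cdot[\omega]>0$ is rational or ruled \cite{Liu}, \cite{OO}. Boucksom, Demailly, P\u aun and Peternell asked whether every closed almost K\"ahler manifold with $c_1\cdot[\omega]^{n-1}>0$ is covered by rational $J$-holomorphic curves \cite[Question 5.3]{BDPP}.

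Recently Wu \cite{Wu} gave counterexamples in real dimension at least ten, leaving dimensions six and eight open. They are flat torus bundles over a hyperbolic surface, and they have $c_1^2=0$. In this work we settle the remaining dimensions by a different method. We show that from dimension six on the inequality holds for deformations of negative K\"ahler-Einstein forms, and that it holds in every birational class. Our main result is the following.

\begin{theorem}\label{MT}
Let $n\geq 3$.
\begin{enumerate}
\item[i)] There is a projective manifold $M$ of complex dimension $n$ with ample canonical bundle which carries a Riemannian metric of non-positive sectional curvature and has the following property. Its K\"ahler-Einstein form is joined by a path of symplectic forms to a form $\omega$ with
$$c_1\cdot[\omega]^{n-1}>0.$$
Since $M$ is aspherical, it contains no non-constant $J$-holomorphic sphere for any almost complex structure $J$ tamed by $\omega$.
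\item[ii)] Let $Y$ be any closed symplectic manifold of dimension $2n$. Then one can blow up $Y$ at two points and then, after a small deformation, along finitely many disjoint symplectic surfaces, in such a way that the resulting symplectic form is deformation equivalent to one satisfying all the inequalities \eqref{pos}.
\end{enumerate}
\end{theorem}

A symplectic manifold is called \emph{uniruled} if some genus zero Gromov-Witten invariant with a point constraint, in a non-zero class, does not vanish. This property is invariant under deformations and blow-ups \cite{HLR}. It fails for six-manifolds with $c_1=0$ for dimension reasons, and these realize every finitely presented fundamental group \cite{FP2}. Hence part ii) gives the following.

\begin{corollary}
Every finitely presented group, including the trivial one, is the fundamental group of a closed symplectic six-manifold which satisfies \eqref{pos} and is not uniruled.
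\end{corollary}

Both parts of the theorem fail for $n=2$, by the results on four-manifolds quoted above. We stress that we treat only the numerical consequences \eqref{pos} of the Chern-Einstein equation. We do not decide whether there is a non-K\"ahler closed six-manifold with $c_1=[\omega]$, a question raised in \cite{FP1}.

The proofs use the inflation technique of Lalonde and McDuff \cite{LM}, applied to a four-dimensional divisor. Inflation along a negative curve in a four-manifold, studied in \cite{LU}, is limited by the area of the curve. A four-dimensional divisor may instead have $b^+>1$, and then its symplectic class can go around the null cone. Karshon \cite{Kar} used this freedom on the four-torus to produce a Duistermaat-Heckman measure that is not log-concave, and Dr\u aghici \cite{Dr} used holomorphic two-forms to leave the K\"ahler cone of a surface. We observe that it allows one to inflate without bound, and that the Chern scalar curvature created in this way outweighs that of the rest of the manifold.

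In section 2 we establish the inflation formula. In section 3 we apply it to a cusp divisor of a compactified ball quotient and prove part i). In the last section we localize the construction near an isotropic surface and prove part ii).

\medskip
{\bf Notation.} The circle is $\bR/\bZ$. If $\xi$ generates a circle action, a moment map $\mu$ of an invariant two-form $\Omega$ satisfies $\iota_\xi\Omega=-d\mu$, and a connection form is an invariant one-form $\alpha$ with $\alpha(\xi)=1$. On $\bC^m$ we put $z=\pi|w|^2$ and write the standard symplectic form as $d(z\alpha)$, where $\alpha$ is the Hopf connection form. A divisor and its Poincar\'e dual class are denoted by the same letter.

\section{Inflation along a divisor}

We start with a pointwise identity.

\begin{lemma}\label{cube}
Let $\Omega$ be an invariant two-form with moment map $\mu$ on a six-manifold with a circle action, and let $\alpha$ be a connection form. For every smooth function $g$ of one variable,
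$$\bigl(\Omega+d(g(\mu)\alpha)\bigr)^3=\bigl(1+g'(\mu)\bigr)\bigl(\Omega+g(\mu)\,d\alpha\bigr)^3 .$$
\end{lemma}

\begin{proof}
Write $\Omega=d\mu\wedge\alpha+\Omega'$. Both $\Omega'$ and $d\alpha$ are annihilated by $\xi$, so every combination of them has vanishing cube. Therefore both sides equal $3(1+g')\,d\mu\wedge\alpha\wedge(\Omega'+g\,d\alpha)^2$.
\end{proof}

\begin{proposition}\label{infl}
Let $D$ be a closed four-dimensional symplectic submanifold of a symplectic six-manifold $(M,\omega)$, and let $\nu$ be a closed two-form representing the Euler class of its normal bundle. Suppose that $\omega|_D+t\nu$ is non-degenerate for $0\leq t\leq T$. Then there is a closed two-form $\Theta$, Poincar\'e dual to $D$, such that $\omega+t\Theta$ is symplectic for $0\leq t\leq T$.
\end{proposition}

\begin{proof}
By the symplectic neighborhood theorem, a neighborhood of $D$ is a disc bundle $q:U\to D$ on which
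$$\omega=q^*(\omega|_D)+d(\mu\alpha),\qquad d\alpha=-q^*\nu .$$
Here $\mu$ is the moment map of the rotation of the fibers and vanishes on $D$. The forms $\omega+s\,q^*\nu$ with $0\leq s\leq T$ are non-degenerate along $D$, hence on $\{\mu\leq\mu_0\}$ for some $\mu_0>0$.

Let $\phi$ be a non-increasing function which equals $1$ near $0$ and vanishes for $\mu\geq\mu_0$. The form $\Theta=-d(\phi(\mu)\alpha)$ equals $q^*\nu$ near $D$ and has integral $1$ on the fibers, so it is a smooth Thom form. Near $D$ we have $\omega+t\Theta=\omega+t\,q^*\nu$. On $U\setminus D$, Lemma \ref{cube} gives
$$(\omega+t\Theta)^3=(1-t\phi')\,(\omega+t\phi\,q^*\nu)^3>0 .\qedhere$$
\end{proof}

Since $c_1(M)|_D=c_1(D)+[\nu]$, when $M$ is closed we obtain
\begin{equation}\label{growth}
c_1\cdot([\omega]+tD)^2=t^2\,\bigl(c_1(D)+[\nu]\bigr)\cdot[\nu]+O(t).
\end{equation}

\begin{remark}
The leading term in \eqref{growth} is positive when $D$ is an abelian surface with negative normal bundle. If $\omega$ is K\"ahler, however, the Hodge index theorem forces $([\omega|_D]+t[\nu])^2$ to vanish for some $t>0$, and the inflation stops there. We will remove this obstruction by adding to $\omega$ the real part of a holomorphic two-form.
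\end{remark}

\section{Aspherical examples}

\subsection{A criterion}

\begin{proposition}\label{crit}
Let $(M,\omega_0)$ be a compact K\"ahler threefold and let $D\subset M$ be an abelian surface whose conormal bundle is ample. Suppose that some holomorphic two-form $\sigma$ on $M$ has non-zero pull-back to $D$. Then $\omega_0$ is joined by a path of symplectic forms to a form $\omega$ with $c_1\cdot[\omega]^2>0$.
\end{proposition}

\begin{proof}
The forms $\omega_s=\omega_0+s\re\sigma$ are closed. They tame the complex structure, because $\re\sigma$ has no component of type $(1,1)$. Hence for every $s$ the form $\omega_s$ is symplectic and $D$ is a symplectic submanifold.

Let $\nu$ be the translation invariant form on $D$ which represents the first Chern class of the normal bundle. It is a negative definite $(1,1)$-form, so $\nu^2>0$. Comparing types, we find on $D$
$$(\omega_s+t\nu)^2=\omega_0^2+2t\,\omega_0\wedge\nu+t^2\nu^2+\tfrac12 s^2\,\sigma\wedge\bar\sigma .$$
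The sum of the first three terms is bounded below, uniformly on $D$ and in $t\geq0$. Moreover $\sigma\wedge\bar\sigma>0$ everywhere on $D$, since a non-zero holomorphic two-form on an abelian surface has no zeros. So we can fix $s$ such that $\omega_s|_D+t\nu$ is non-degenerate for all $t\geq 0$.

Proposition \ref{infl} now applies to $\omega_s$ for every $T$. As $c_1(D)=0$, formula \eqref{growth} reads
$$c_1\cdot([\omega_s]+TD)^2=T^2\int_D\nu^2+O(T),$$
which is positive for large $T$.
\end{proof}

\subsection{A compactified ball quotient}

Let $\bB\subset\bC^3$ be the unit ball. We recall the facts that we need about its quotients.

\begin{enumerate}
\item[(a)] Let $Q$ be the space of ordered $6$-tuples $(x_1,\ldots,x_6)$ of points of $\bP^1$, no three of which coincide, modulo projective transformations. There are a non-uniform arithmetic lattice $\Gamma_0\subset\mathrm{PU}(3,1)$ and an isomorphism $\bB/\Gamma_0\cong Q$ such that $\bB\to Q$ has ramification order $3$ along each divisor $\{x_i=x_j\}$. This is the case of weights $(\frac13,\ldots,\frac13)$ in the work of Deligne and Mostow \cite{DM}.

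\item[(b)] For a neat subgroup $\Gamma\subset\Gamma_0$ of finite index, the toroidal compactification $M_\Gamma$ of $\bB/\Gamma$ is a smooth projective threefold. Its boundary is a disjoint union of abelian surfaces with ample conormal bundles. They are contracted to points in the Baily-Borel compactification, which is normal. After replacing $\Gamma$ with a subgroup of finite index, $M_\Gamma$ is of general type \cite{AMRT}.

\item[(c)] After replacing $\Gamma$ with a further subgroup of finite index, $M_\Gamma$ carries a Riemannian metric of non-positive sectional curvature \cite{HS}.
\end{enumerate}

Being of general type is inherited by subgroups of finite index, so (b) and (c) can be achieved at the same time.

\begin{proposition}\label{ball}
The subgroup $\Gamma$ can be chosen so that $M=M_\Gamma$ has ample canonical bundle, carries a metric of non-positive sectional curvature, and has a holomorphic two-form with non-zero pull-back to some boundary component.
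\end{proposition}

\begin{proof}
Let $r_1$ and $r_2$ be the cross-ratios of $(x_1,x_2,x_3,x_4)$ and of $(x_3,x_4,x_5,x_6)$. They are holomorphic maps $Q\to\bP^1$, and they take the values $0,1,\infty$ only on the divisors $\{x_i=x_j\}$. By (a), the divisors of the meromorphic functions $r_i$ and $1-r_i$ on $\bB$ are divisible by $3$. As $\bB$ is simply connected, there are meromorphic functions $u_i,v_i$ on $\bB$ with
$$u_i^3=r_i,\qquad v_i^3=1-r_i,\qquad i=1,2.$$
The group $\Gamma_0$ multiplies each of them by cube roots of unity, so a subgroup of finite index fixes all four. Inside this subgroup we choose $\Gamma$ as in (b) and (c). Then $M$ is aspherical and contains no rational curves. Being of general type, it has ample canonical bundle (see \cite{Kaw}).

By Levi's extension theorem, $u_i$ and $v_i$ extend meromorphically across the finitely many cusps of the Baily-Borel compactification, hence to $M$. They define meromorphic maps from $M$ to the Fermat cubic $C=\{u^3+v^3=1\}$. A meromorphic map from a complex manifold to an elliptic curve is holomorphic. So we get a holomorphic map $f:M\to C\times C$, and $(r_1,r_2)$ extends to $M$ as the composition of $f$ with a finite map $C\times C\to\bP^1\times\bP^1$.

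We claim that $f$ maps some boundary component onto $C\times C$. Take distinct $a_1,a_2,a_3\in\bC$ and distinct $b_4,b_5,b_6\in\bC\setminus\{0\}$, and consider the configurations
$$(\e a_1,\e a_2,\e a_3,b_4,b_5,b_6),\qquad \e\to0 .$$
They leave every compact subset of $Q$, so any lifts of them to $\bB/\Gamma$ accumulate at the boundary of $M$. Along this family $(r_1,r_2)$ tends to the pair of cross-ratios of $(a_1,a_2,a_3,\infty)$ and $(0,b_4,b_5,b_6)$. This pair is an arbitrary point of $(\bP^1\setminus\{0,1,\infty\})^2$. Hence the image of the boundary under $f$ is two-dimensional, and the claim follows.

The pull-back by $f$ of a non-zero holomorphic two-form on $C\times C$ has the required property.
\end{proof}

\subsection{Proof of the main Theorem, part i)}

Let $M$ be the threefold of Proposition \ref{ball}. By the theorem of Aubin and Yau it has a K\"ahler form $\omega_0$ with $\rho=-\omega_0$. Proposition \ref{crit} deforms $\omega_0$ to a form $\omega$ with $c_1\cdot[\omega]^2>0$. This proves the case $n=3$.

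For $n>3$ we multiply $M$ by $n-3$ curves of genus two. The product has ample canonical bundle and a metric of non-positive curvature. We deform its K\"ahler-Einstein form by changing $\omega_0$ into $\omega$ and then increasing the area of each curve to $A$. The total Chern scalar curvature is then a polynomial of degree $n-3$ in $A$, whose leading coefficient is a positive multiple of $c_1(M)\cdot[\omega]^2$. So it is positive for large $A$.

Finally, a non-constant $J$-holomorphic sphere would have positive area, which is impossible since $\pi_2$ vanishes. \qed

\begin{remark}
The threefold $M$ is minimal for each of the symplectic forms above, as it contains no essential spheres. Thus the Kodaira dimension proposed in \cite{LR} for minimal symplectic six-manifolds, which is defined through the signs of the numbers in \eqref{pos}, is not invariant under deformations.
\end{remark}

\section{Blow-ups with positive Chern numbers}

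\subsection{General approach}

From now on $m=n-2\geq1$. Blowing up a symplectic surface of genus $g$ and area $A$ with size $t$ changes $c_1\cdot[\omega]^{n-1}$ by a positive multiple of $(2g-2)t-(n-1)A$, provided that $c_1$ vanishes on the surface. So we look for surfaces of large genus and almost zero area which can be blown up with a size that does not depend on their area. The usual construction does not allow this. We blow up with a very small size and then inflate. The role of the abelian surface is played by the cotangent bundle of a hyperbolic surface.

\subsection{Twisted cotangent bundles}

Let $\Sigma$ be a closed hyperbolic surface of genus $g$. Let $r$ be the norm on $T^*\Sigma$ and put $X=\{r<\delta\}$, where $\delta>0$ is arbitrary. On the unit circle bundle consider the standard coframe $\lambda,\lambda',\beta$, in which $\lambda$ is the Liouville form and $\beta$ is the Levi-Civita form, of period $2\pi$ on the fibers. Then
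$$d\lambda=\beta\wedge\lambda',\qquad d\beta=\lambda\wedge\lambda' .$$
The form $\varsigma=-d\beta$ is the pull-back of an area form, which we use to orient $\Sigma$. If $G=G(r)$ is constant near $r=0$, then $d(r\lambda+G\beta)$ extends smoothly over the zero section and is non-degenerate there. For $r>0$ we have
\begin{equation}\label{mag}
\bigl(d(r\lambda+G\beta)\bigr)^2=2\,(r-GG')\;dr\wedge\beta\wedge\varsigma .
\end{equation}
Forms of this type appear in \cite{Mc2}. In particular
$$\omega_a=d(r\lambda)+a\varsigma=d(r\lambda-a\beta)$$
is symplectic for every $a$. For $a>0$ the zero section $\Sigma$ is a symplectic surface. By \eqref{mag} its normal bundle is oriented by $dr\wedge\beta$, and so has degree $\frac1{2\pi}\int_\Sigma\varsigma=2g-2$.

\begin{lemma}\label{thom}
There is a Thom form $\tau$ of $\Sigma$, compactly supported in $X$, with the following property. Given $T>0$, the forms $\omega_a-s\tau$ are symplectic for all $0\leq s\leq T$ and all sufficiently small $a>0$.
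\end{lemma}

\begin{proof}
Let $f(r)$ be non-increasing, equal to $1/2\pi$ near $0$ and to $0$ near $\delta$, and put $\tau=-d(f\beta)$. Then $\omega_a-s\tau=d(r\lambda+G\beta)$ with $G=sf-a$, and
$$GG'=s^2ff'-asf'\leq aT|f'| .$$
Since $f'$ vanishes near $0$, this is smaller than $r$ for all $r>0$ when $a$ is small. The claim follows from \eqref{mag}.
\end{proof}

\subsection{The local model}

Let $B=\{z<R\}\subset\bC^m$ and give $W=X\times B$ the form $\omega=\omega_a+d(z\alpha)$. Let $p:\widetilde W\to W$ be the blow-up along $\Sigma\times\{0\}$ and let $E$ be the exceptional divisor.

\begin{proposition}\label{local}
If $a>0$ is small enough, and $\e>0$ is small enough in terms of $a$, there is a path $\Omega_t$, $0\leq t\leq R/2$, of symplectic forms on $\widetilde W$ such that
\begin{enumerate}
\item[i)] $\Omega_0$ is the usual blow-up form of size $\e$;
\item[ii)] $\Omega_t-p^*\omega$ is supported in a fixed compact set and is Poincar\'e dual to $-(t+\e)E$.
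\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\tau$ and $a$ as in Lemma \ref{thom}, with $T=R/2$.

\smallskip
{\bf Step 1: the small blow-up.} Identify a neighborhood of $\Sigma$ in $X$ with a disc bundle in a Hermitian line bundle, so that $\omega_a=a\varsigma+d(u\beta_0)$. Here $v$ is the fiber coordinate, $u=\pi|v|^2$, and $\beta_0$ is a connection form. The blow-up is performed in these coordinates. Let $\chi$ be a cut-off function which equals $1$ near $0$ and has small support, contained in $[0,R/8]$. Put
$$\theta=d\Bigl(\chi(u+z)\,\frac{u\beta_0+z\alpha}{u+z}\Bigr),\qquad \Omega_0=p^*\omega+\e\theta .$$
The form $\theta$ extends smoothly to $\widetilde W$, and for small $\e$ the form $\Omega_0$ is the usual symplectic blow-up form \cite{Mc1}. It is invariant under $\U(m)$. The central circle has moment map
$$\mu=z+\e\,\chi(u+z)\,\frac{z}{u+z}.$$
This function is non-negative and vanishes exactly on the proper transform $D$ of $X\times\{0\}$. We take $\e<R/8$, so that $\supp\theta\subset\{\mu\leq R/4\}$.

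The projection $q:\widetilde W\to X$ identifies $D$ with $X$, and $\Omega_0|_D=\omega_a+\e\,\theta|_D$. By Lemma \ref{thom} and compactness we may take $\e$ so small that $\Omega_0|_D-s\tau$ is symplectic for $0\leq s\leq R/2$. Along $D$ the tangent bundle of $\widetilde W$ splits into $TD$ and a summand on which the circle acts with weight one. This splitting is orthogonal for $\Omega_0$, and $dq$ vanishes on the second summand. Hence the forms
\begin{equation}\label{nd}
\Omega_0-s\,q^*\tau,\qquad 0\leq s\leq R/2,
\end{equation}
are non-degenerate along $D$.

\smallskip
{\bf Step 2: definition of $\Omega_t$.} Any two Thom forms differ by the differential of a compactly supported form. So there is a one-form $b$ on $X\setminus\Sigma$, vanishing outside a compact subset of $X$, such that $db=-\tau$ and $b-\beta_0$ is smooth near $\Sigma$. Near $D\cap E$ the quotient $w/v$ is a normal coordinate for $D$. Therefore
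$$\alpha'=\alpha-q^*b$$
extends to a smooth connection form on a punctured neighborhood of $D$, and $d\alpha'=d\alpha+q^*\tau$.

We choose three functions with values in $[0,1]$.
\begin{itemize}
\item The function $\kappa$ has compact support in $X$ and equals $1$ near $\supp b\cup q(\supp\theta)$. We regard it as a function on $\widetilde W$.
\item The function $\psi=\psi(\mu)$ is non-increasing, equals $1$ on $[0,R/4]$, vanishes near $R$, and satisfies $|\psi'|<2/R$.
\item The function $\phi=\phi(\mu)$ is non-increasing, equals $1$ near $0$, and vanishes for $\mu\geq\mu_0$. Here $\mu_0<\e$ is so small that on $\{\mu\leq\mu_0\}\cap\supp\kappa$ the forms \eqref{nd} are non-degenerate and $\alpha'$ is smooth off $D$.
\end{itemize}
Now set
$$\Omega_t=\Omega_0+t\,d\bigl(\kappa(\psi-\phi)\,\alpha+\phi\,q^*b\bigr).$$
Near $D$ this equals $\Omega_0-t\,q^*\tau$, which is smooth and non-degenerate. Off $D$ we distinguish two regions.

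On the set where $\kappa=1$ and $\mu\leq R/4$, which contains $E$, we have
\begin{equation}\label{reg1}
\Omega_t=\Omega_0+t\,d\alpha-t\,d(\phi\alpha').
\end{equation}
This is smooth off $D$, because $d\alpha$ is the pull-back of the Fubini-Study form under the smooth map $[w]:\widetilde W\setminus D\to\bP^{m-1}$.

On the complement of this set, $\theta$ and $\phi\,q^*b$ vanish and $\mu=z$. Thus
\begin{equation}\label{reg2}
\Omega_t=\omega_a+d(\mu_t\alpha),\qquad \mu_t=\mu+t\kappa(\psi-\phi).
\end{equation}
In particular $\Omega_t=p^*\omega$ outside a compact set. The function $\mu_t$ is a moment map for $\Omega_t$ on all of $\widetilde W$, and $\mu_t\geq\mu>0$ off $D$.

\smallskip
{\bf Step 3: non-degeneracy.} Suppose first that $m=1$, so that $d\alpha=0$. In the region \eqref{reg1}, Lemma \ref{cube} gives
$$\Omega_t^3=(1-t\phi')\,(\Omega_0-t\phi\,q^*\tau)^3>0$$
on $\{0<\mu\leq\mu_0\}$, while $\Omega_t=\Omega_0$ for $\mu\geq\mu_0$. In the region \eqref{reg2} we have
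$$\Omega_t^3=3\,\frac{\partial\mu_t}{\partial z}\;dz\wedge\alpha\wedge\omega_a^2,\qquad \frac{\partial\mu_t}{\partial z}\geq1+t\psi'>0 .$$

For $m>1$, every $\U(m)$-orbit in $\widetilde W\setminus D$ meets the fiber $W_1$ of $[w]$ over $[1:0:\cdots:0]$. The restriction of $\Omega_t$ to $W_1$ is the form just considered, so it is non-degenerate. Along $W_1$ the tangent space is the sum of $TW_1$ and a complement $\bC^{m-1}$ tangent to the orbit. The two summands are orthogonal, by invariance under $\U(m-1)$. On the second one $\Omega_t$ equals $\mu_t\,d\alpha$, which is non-degenerate because $\mu_t>0$.

\smallskip
{\bf Step 4: the cohomology class.} The manifold $\widetilde W$ retracts onto $E$, so $H^2_c(\widetilde W;\bR)$ is spanned by the dual of $E$. Consider a line in a fiber of $E\to\Sigma$ which meets $D$. It is invariant under the circle, and $\mu_t$ runs along it from $0$ to $t+\e$. So its area is $t+\e$, while its intersection number with $E$ is $-1$. This proves ii).
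\end{proof}

\subsection{The centers of the blow-up}

Let $Y$ be a closed symplectic manifold of dimension $2n$. In a Darboux chart choose two disjoint balls of the same small capacity $e$, centered at $(\pm d,0,\ldots,0)$ with $d$ real. Let $(Y_1,\omega_1)$ be obtained by removing their interiors and collapsing the Hopf circles on their boundaries.

\begin{lemma}\label{centers}
There are a non-zero class $S\in H_2(Y_1;\bR)$ with $c_1\cdot S=0$ and a constant $c_0>0$ with the following property. For every integer $N\geq2$, the manifold $Y_1$ contains symplectic copies of $N^m$ products
$$\bigl(X_j\times B,\ d(r\lambda)+d(z\alpha)\bigr),\qquad B=\{z<c_0/N\},$$
whose closures lie in pairwise disjoint larger products of the same kind. Here $X_j$ is a disc bundle in the cotangent bundle of a hyperbolic surface $\Sigma_j$ of genus $N^2$, and $[\Sigma_j]=S$.
\end{lemma}

\begin{proof}
The cylinder
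$$\{(w_1,w_2,0,\ldots,0)\ |\ w_1\in[-d,d],\ \pi|w_2|^2=e\}$$
is isotropic. It meets the two balls only along its boundary, which consists of Hopf circles. Its image in $Y_1$ is a smooth isotropic sphere. Indeed, near an exceptional divisor, in the standard chart with coordinates $\zeta=(w_1\mp d)/w_2$ and $y$ along the tautological line, it is the graph
$$y=\sqrt{e/\pi}\;\bar\zeta\,(1+|\zeta|^2)^{-1/2}.$$
The sphere meets each of the two exceptional divisors $E_1,E_2$ transversally in one point, so its class $S$ is non-zero. Its area is zero and its projection to $Y$ lies in the chart, hence $(E_1+E_2)\cdot S=0$ and $c_1\cdot S=0$. Consequently its symplectic normal bundle is trivial. By Weinstein's isotropic neighborhood theorem, $Y_1$ contains a neighborhood of $S^2\times\{0\}$ in $T^*(S^2\times\bR^m)$.

Give $S^2$ a metric which is flat on some open set. For a small $\ell_0>0$, the sphere contains a flat square of side $\ell_0$, and our neighborhood contains all covectors of norm less than $\ell_0$ over $S^2\times(-\ell_0,\ell_0)^m$.

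Fix a surface $H$ of genus one in $[0,1]^2\times(-\frac12,\frac12)$ which agrees with $[0,1]^2\times\{0\}$ near the side walls. Put $\ell=\ell_0/N$. Divide the flat square into $N^2$ squares of side $\ell$ and replace each of them by a copy of $\ell H$. We obtain a surface of genus $N^2$ in $S^2\times\bR\subset S^2\times\bR^m$, homologous to $S^2$. Let the $\Sigma_j$ be its $N^m$ translates by the vectors of $\ell\,\{0,\ldots,N-1\}^m$.

For a constant $c>0$ depending only on $H$, these surfaces have disjoint tubular neighborhoods $\Sigma_j\times(-c\ell,c\ell)^m$. The normal coordinates $y_1,\ldots,y_m$ are the signed distance from $\Sigma_j$ in $S^2\times\bR$ and the translated remaining coordinates of $\bR^m$, so that $|dy_i|=1$. Let $\eta_1,\ldots,\eta_m$ be the dual cotangent coordinates. If $X_j\subset T^*\Sigma_j$ is a sufficiently thin disc bundle for a hyperbolic metric, then $Y_1$ contains
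$$X_j\times\prod_{i=1}^m\bigl\{|y_i|<c\ell,\ |\eta_i|<\ell_0/2m\bigr\}.$$
Each rectangle has area $2c\ell_0^2/(mN)$, so their product contains, with room to spare, a symplectic ball of capacity $c_0/N$, where $c_0=c\ell_0^2/m$.
\end{proof}

\subsection{Proof of the main Theorem, part ii)}

Fix $N$ and take the products $X_j\times B$ of Lemma \ref{centers}. Since $S\neq0$, there is a class in $H^2(Y_1;\bR)$ whose value on $S$ is the common hyperbolic area of the $\Sigma_j$. It has a representative $\eta$ which equals the area form $\varsigma$ on each $X_j\times B$. For small $a>0$ the form $\omega=\omega_1+a\eta$ is symplectic, and on each $X_j\times B$ it is the form of Proposition \ref{local}.

We apply that proposition to every $j$, with the same $a$ and $\e$. This gives a symplectic form $\Omega$ on the blow-up $\widetilde Y$ of $Y_1$ along $\bigcup_j\Sigma_j$, deformation equivalent to the usual one. If $E$ denotes the total exceptional divisor and we omit pull-backs from the notation, then
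$$[\Omega]=[\omega]-tE,\qquad c_1(\widetilde Y)=c_1(Y_1)-mE,\qquad t=\frac{c_0}{2N}+\e .$$
The normal bundle of each $\Sigma_j$ has degree $2N^2-2$. So for classes $x,x'\in H^2(Y_1;\bR)$ the standard intersection formulas on a blow-up give
$$(-E)^n=N^m(2N^2-2),\qquad x\cdot(-E)^{n-1}=-N^m\,x\cdot S,\qquad x\cdot x'\cdot E=0 .$$
Recall that $c_1\cdot S=0$, and that $[\omega]\cdot S=a\,[\eta]\cdot S$. Hence, letting $a$ and $\e$ tend to $0$ with $N$ fixed, we find
$$c_1(\widetilde Y)^k\cdot[\Omega]^{n-k}\ \longrightarrow\ c_1(Y_1)^k\cdot[\omega_1]^{n-k}+m^k\Bigl(\frac{c_0}{2N}\Bigr)^{n-k}N^m(2N^2-2).$$
The first term on the right does not depend on $N$. Since $m+2=n$, the second one grows like a positive multiple of $N^k$. So the limit is positive for all $k=1,\ldots,n$ when $N$ is large. Fixing such an $N$ and then taking $a$ and $\e$ small enough, we obtain all the inequalities \eqref{pos}. \qed

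\begin{remark}
The same formulas give $\int_E\Omega^{n-1}<0$ for small $a$. Thus the exceptional divisor does not remain a symplectic submanifold with its original orientation. This is the feature of the deformation which has no K\"ahler counterpart.
\end{remark}

\end{document}
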